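\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Af}{{\mathscr A}}
\newcommand{\Ac}{{\mathcal A}}
\newcommand{\Rc}{{\mathcal R}}
\newcommand{\Mc}{{\mathcal M}}
\newcommand{\HH}{{\mathscr H}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\Mb}{{\boldsymbol M}}
\newcommand{\Nb}{{\boldsymbol N}}
\newcommand{\Loc}{{\sf Loc}}
\newcommand{\CAlg}{{\sf C^*\hbox{-}Alg}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Choosing a state in all spacetimes]{On the impossibility of choosing \\
a state in all spacetimes}
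\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fewster and Verch proved that, under standard assumptions, a dynamically
local quantum field theory has no preferred state determined by the local
geometry. Their theorem leaves open every proposal that uses the global
geometry. We close this gap. In each dimension $n\ge 2$, and for each
spatial topology, we construct a time-periodic globally hyperbolic
spacetime on which no nontrivial locally covariant theory has a periodic,
locally normal state. One spacetime serves for all theories, free or
interacting. The only hypotheses are the time-slice axiom and the usual
properties of the vacuum in Minkowski space.

It follows that no rule, local or otherwise, selects a physical state in
every spacetime. Nor can a rule select a compact set of such states.
Discarding the periodic spacetimes does not help: there is a random family
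of spacetimes, almost none of them periodic, on which every measurable
rule fails with probability one.
\end{abstract}
\maketitle

\section{Introduction}

This paper asks whether a quantum field theory can be given a
distinguished state in every spacetime. There are several reasons to want
one. First, the vacuum is the reference point for nearly every
construction in Minkowski space. Second, predictions in cosmology depend
on a state as well as a theory, and it would be better to derive the state
than to postulate it. Third, once one has asked what it means for a theory
to describe the same physics in all spacetimes \cite{Few11}, one would
like to know whether a state can be part of that physics.

Much depends on how much of the geometry the state may consult. Consider
the ground state of a massive scalar field on a flat spatial torus. Small
regions of this spacetime are isometric to regions of Minkowski space, but
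expectation values in them depend on the size of the torus. The state is
therefore not determined locally. It is nonetheless canonical, and its
dependence on distant geometry is just the Casimir effect.

The known general obstruction concerns local choices only. In the
framework of Brunetti, Fredenhagen and Verch \cite{BFV} (henceforth BFV),
a \emph{natural state} is a choice compatible with all embeddings of
spacetimes. Arguments against natural states of the free field were given
in \cite{HW,BFV}. Fewster and Verch \cite{Few11,FV} made them
model-independent, assuming dynamical locality, extended locality and a
Reeh--Schlieder property. As noted in \cite{Few15}, the conclusion is that
a procedure defining a state in all spacetimes must be nonlocal. The
procedures actually proposed are nonlocal, and so are untouched by it.
Examples are Euclidean path integrals, states of low energy \cite{Olb},
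and the Sorkin--Johnston state \cite{AAS,FVSJ} and its modifications
\cite{BF}; see \cite{Few18} for a review.

A nonlocal choice must still respect the isometries of each spacetime. For
\emph{linear} fields this can be impossible. Kay and Wald \cite{KW} proved
that the Klein--Gordon field has no invariant Hadamard state on the
extended Kerr and Schwarzschild--de Sitter spacetimes; see also
\cite{KL,Allen}. Periodic driving is likewise known to heat
two-dimensional conformal theories \cite{WW}. These results depend on a
field equation or on conformal symmetry. We know of no comparable result
for general interacting theories.

Our main result, Theorem~\ref{thm:main}, is a single spacetime that
defeats all nontrivial theories at once. We do not assume a field
equation, a stress-energy tensor, dynamical locality, or even continuous
dependence on the metric. The spacetime contains an expanding region,
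which acts as a source, and a contracting region, which acts as a sink. A
periodic physical state must be homogeneous as it leaves the source and
homogeneous again as it enters the sink. In between, we apply different
metric perturbations at different places. The state must then be invariant
under each of them, and positivity of the energy rules this out.

\section{Locally covariant theories and their states}\label{sec:setting}

Fix a dimension $n\ge2$. We use the category $\Loc$ of oriented and
time-oriented globally hyperbolic spacetimes, whose morphisms are the
isometric embeddings that preserve both orientations and have causally
convex image. A locally covariant theory is a functor $\Af:\Loc\to\CAlg$,
where $\CAlg$ consists of unital $C^*$-algebras and injective unital
$*$-homomorphisms. A morphism of $\Loc$ is \emph{Cauchy} if its image
contains a Cauchy surface. The \emph{kinematic algebra} of an open
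causally convex region of $\Mb$ is the image in $\Af(\Mb)$ of the algebra
assigned to that region.

Write $\Mb_0$ for Minkowski space, with points $(t,x)\in\RR\times\RR^{n-1}$,
and put $\Ac=\Af(\Mb_0)$. Translations act on $\Ac$ by functoriality. We
write $\alpha_t$ for time translations and $\tau_a$, $a\in\RR^{n-1}$, for
spatial ones. Let $B_r(c)\subset\RR^{n-1}$ be the open ball with centre
$c$ and radius $r$, and let $B_r=B_r(0)$. For a ball $B$, let $\Ac(B)$ be
the kinematic algebra of the double cone with base $\{0\}\times B$. Thus
\begin{equation}\label{eq:spread}
\alpha_t\tau_a\Ac(B_r(c))\subset\Ac(B_{r+|t|}(c+a)).
\end{equation}

Throughout the paper, a \emph{theory} is a locally covariant theory with
the following two properties.
\begin{itemize}
\item \emph{Time-slice axiom.} $\Af$ maps Cauchy morphisms to isomorphisms.
\item \emph{Minkowski vacuum.} A translation invariant state on $\Ac$ is
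given, with GNS representation $(\HH,\pi,\Omega)$. The translations are
strongly continuous in this representation, their spectrum lies in the
closed forward cone, and the Hamiltonian $H$ has kernel $\CC\Omega$. The
algebras $\Rc(B)=\pi(\Ac(B))''$ of disjoint balls commute, and $\Omega$ is
cyclic for every $\Rc(B)$.
\end{itemize}
It follows that $\Omega$ is also separating for every $\Rc(B)$. We call the
theory \emph{nontrivial} if $\dim\HH>1$. A state on a subalgebra of $\Ac$
is \emph{normal} if it has the form $\operatorname{Tr}\varrho\,\pi(\cdot)$
for a density matrix $\varrho$ on $\HH$.

Some criterion is needed to say which states are physical. We use a weak
one, which makes demands only where spacetime is flat.

\begin{definition}
A state $\omega$ on $\Af(\Mb)$ is \emph{locally normal} if the following
holds. Whenever $O\Subset O'$ are connected, open, causally convex regions
of $\Mb_0$ and $\psi:\Mb_0|_{O'}\to\Mb$ is a morphism, the state
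$\omega\circ\Af(\psi)$ is normal on the kinematic algebra of $O$.
\end{definition}

Thus a bounded flat laboratory should be describable in the vacuum Hilbert
space. This is a consequence of the usual requirement \cite{BFV} that the
physical states be locally quasi-equivalent and include the vacuum.

\begin{definition}
A \emph{prescription} on a class of spacetimes, closed under isomorphism,
assigns a state $\omega_\Mb$ on $\Af(\Mb)$ to each member $\Mb$, so that
$\omega_\Nb\circ\Af(\psi)=\omega_\Mb$ for every \emph{isomorphism}
$\psi:\Mb\to\Nb$.
\end{definition}

A natural state obeys the same equation for every morphism. A prescription
is subject to no locality condition at all: any rule that takes only the
spacetime as its input defines one.

\begin{thm}\label{thm:main}
Let $\Sigma$ be a connected oriented $(n-1)$-manifold. There is a
spacetime $\Mb\in\Loc$ with Cauchy surface $\Sigma$, and an automorphism
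$\psi$ of $\Mb$, such that no nontrivial theory $\Af$ has a locally normal
state on $\Af(\Mb)$ that is invariant under $\Af(\psi)$. Consequently, in a
nontrivial theory, no prescription yields a locally normal state in every
spacetime.
\end{thm}

The automorphism will be a discrete time translation. If
$\Sigma=\RR^{n-1}$, the metric is Minkowskian outside a spatially bounded
cylinder. The proof works with any unit of length, so the metric may be
multiplied by an arbitrary positive constant. For $\Sigma$ compact or
equal to $\RR^{n-1}$, the curvature can therefore be made as small as we
please. The proof occupies Sections~\ref{sec:pulses}--\ref{sec:last}.

\section{Pulses and relative Cauchy evolution}\label{sec:pulses}

We use metrics on $\RR\times\RR^{n-1}$ of the form
\begin{equation}\label{eq:metric}
g=N^2dt^2-|dx-v\,dt|^2,
\end{equation}
where $N>0$ and $v$ are smooth, $N$ is bounded, and $|v|\le C(1+|x|)$.
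Causal curves, parametrized by $t$, obey $|\dot x-v|\le N$. They cannot
reach infinity in finite time, so the level sets of $t$ are Cauchy
surfaces and $g$ defines an object $\Mb$ of $\Loc$.

Suppose $(N,v)=(1,0)$ for $t$ near an integer $k$. A thin slab
$\{|t|<\delta\}$ of $\Mb_0$ then has Cauchy embeddings both in $\Mb_0$ and,
by $(t,x)\mapsto(t+k,x)$, in $\Mb$. These give an isomorphism
\[
\jmath_k:\Ac\longrightarrow\Af(\Mb)
\]
that is independent of $\delta$. By the time-slice axiom, $\jmath_k\Ac(B)$
is the kinematic algebra of the Cauchy development of $\{k\}\times B$.

A \emph{pulse} is a metric \eqref{eq:metric} with $(N,v)=(1,0)$ for $t$
outside some compact subinterval of $(0,1)$. It defines an automorphism
\[
\Gamma_g=\jmath_1^{-1}\circ\jmath_0
\]
of $\Ac$, which rewrites an observable given at time $0$ in terms of data
at time $1$. Up to a time translation, $\Gamma_g$ is the inverse of the
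relative Cauchy evolution of BFV. By the time-slice axiom,
$\jmath_{k+1}^{-1}\jmath_k$ depends only on the metric between times $k$
and $k+1$. Hence applying pulses in succession composes their
automorphisms.

The next lemma adapts familiar properties of the relative Cauchy evolution
\cite{BFV,FV} to this situation.

\begin{lem}\label{lem:pulse}
Let $g,g'$ be pulses and let $B,B'$ be balls.
\begin{enumerate}
\item[(a)] If every inextendible $g$-causal curve through $\{0\}\times B$
meets $\{1\}\times B'$, then $\Gamma_g\Ac(B)\subset\Ac(B')$.
\item[(b)] If $g=g'$ on $J_g^+(\{0\}\times B)$, then
$\Gamma_g=\Gamma_{g'}$ on $\Ac(B)$.
\item[(c)] Suppose $(t,x)\mapsto(t,x+a(t))$ is an isometry from $g'$ to
$g$, where $a$ is constant near $0$ and near $1$. Then
$\Gamma_g\tau_{a(0)}=\tau_{a(1)}\Gamma_{g'}$.
\end{enumerate}
The time-reversed forms of \textup{(a)} and \textup{(b)} hold for
$\Gamma_g^{-1}$.
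\end{lem}

\begin{proof}
(a) The Cauchy development of $\{0\}\times B$ lies in that of
$\{1\}\times B'$.

(b) Choose $\delta$ so that both pulses are Minkowskian for $t\le\delta$
and $t\ge1-\delta$. Let $O$ be the part of the double cone on
$\{0\}\times B$ with $|t|<\delta$, and put
\[
F=I_g^+(O)\cup\{t>1-\delta\}.
\]
This set is open and connected, $J_g^+(F)\subset F$, and $g=g'$ on $F$. A
future-directed $g'$-causal curve starting at $z\in F$ is $g$-causal while
it stays in $F$. Its first point outside $F$ would lie in the closed set
$J_g^+(z)\subset F$, so there is no such point. Thus $F$ is causally convex
for both metrics, and its inclusions in the two spacetimes are Cauchy
morphisms with a common domain. They induce an isomorphism between the
two algebras. As $F$ contains $O$ and a slab around $t=1$, this
isomorphism intertwines the maps $\jmath_0$ on $\Ac(B)$, and the maps
$\jmath_1$ on $\Ac$. The claim follows.

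(c) If $\chi$ is the isometry, functoriality gives
$\Af(\chi)\jmath'_k=\jmath_k\tau_{a(k)}$ for $k=0,1$, where the prime
refers to $g'$.
\end{proof}

In particular, translating a pulse by $c$ conjugates its automorphism by
$\tau_c$. We need three kinds of pulse. Fix a nonnegative
$\phi\in C_0^\infty((0,1))$ with integral $1$, and put $\kappa=\log10$.

\begin{example}[Delays]\label{ex:delay}
If $v=0$ and $N=1+s\phi(t)$ with $s\ge0$, the metric is Minkowskian after a
change of time coordinate, and $\Gamma_g=\alpha_{-1-s}$. Now let
$0\le s<2$, and multiply $s\phi$ by a smooth function of $x$ with values in
$[0,1]$, equal to $1$ on $B_{30}$ and supported in $B_{31}$. Call the
resulting automorphism $\Delta_s$. By Lemma~\ref{lem:pulse}(b),
\begin{equation}\label{eq:delay}
\Delta_s=\alpha_{-1-s}\quad\text{on }\Ac(B_{25}).
\end{equation}
\end{example}

\begin{example}[Contraction and expansion]\label{ex:contract}
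Let $\Theta_c$ be the automorphism given by $N=1$ and
$v=-\kappa\phi(t)(x-c)$. This is a spatially flat Robertson--Walker metric
whose scale factor falls by a factor of ten. Integrating
$|\dot x-v|\le1$ gives
\[
|x(t)-c|\le|x(0)-c|+1\quad(0\le t\le1),\qquad
|x(1)-c|\le\tfrac1{10}|x(0)-c|+1.
\]
Also, $(t,x)\mapsto(t,x+a(t))$ is an isometry whenever
$\dot a=-\kappa\phi a$. Therefore
\begin{equation}\label{eq:Theta}
\Theta_c\Ac(B_r(c))\subset\Ac(B_{r/10+1}(c)),\qquad
\Theta_c\tau_a=\tau_{a/10}\Theta_c.
\end{equation}
Reversing the sign of $v$ gives an expansion $\Xi_c$. The time-reversed
estimates hold for it, and $\Xi_c^{-1}$ also obeys \eqref{eq:Theta}.
\end{example}

\begin{example}[A trap]\label{ex:trap}
Let $\beta$ be the automorphism given by $N=1$ and
$v=\phi(t)w(|x|)x/|x|$, where $w$ is a smooth function with
\[
w(r)=-\kappa r\ \ (r\le3),\quad w(r)\ge0\ \ (r\ge4),\quad
w(r)=2\ \ (6\le r\le8),\quad w(r)=0\ \ (r\ge10).
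\]
This pulse contracts the centre but pushes a surrounding shell outwards.
By Lemma~\ref{lem:pulse}(b) and \eqref{eq:Theta},
\begin{equation}\label{eq:trap1}
\beta=\Theta_0\ \text{ on }\Ac(B_2),\qquad\beta\Ac(B_2)\subset\Ac(B_2).
\end{equation}
Consider a causal curve with $|x(0)|\ge7$. Its radius obeys
$\dot r\ge\phi w(r)-1$, so stays at least $6$ for $0\le t\le1$. If it
stayed below $8$ we would have $r(1)\ge7+2-1$, a contradiction. Hence
$r\ge8$ at some time, and so $r(1)\ge7$. By the time-reversed form of
Lemma~\ref{lem:pulse}(a),
\begin{equation}\label{eq:trap2}
\beta^{-1}\Ac(B_7)\subset\Ac(B_7).
\end{equation}
\end{example}

The use of a metric deformation to move one region inside another goes
back to \cite{FNW,FewSplit}. What matters here is that a single pulse obeys
both \eqref{eq:trap1} and \eqref{eq:trap2}.

\section{A spacetime with a source and a sink}\label{sec:engine}

\subsection{The construction}

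Fix a unit vector $e\in\RR^{n-1}$. The source will be at $p=-1000e$ and
the sink at $q=1000e$. The numerical values serve only to keep various
balls apart. Define three pulses, with automorphisms
$\Gamma_1,\Gamma_2,\Gamma_3$, as follows.
\begin{enumerate}
\item The first consists of the four pulses defining $\Delta_0$,
$\Delta_1$, $\Delta_{\sqrt2}$ and $\beta$, translated respectively to the
points $-150e$, $-50e$, $50e$ and $150e$. It is Minkowskian elsewhere.
\item The second is the contraction about $q$, with $v$ multiplied by a
smooth cutoff equal to $1$ on $B_{1300}(q)$ and supported in $B_{1400}(q)$.
\item The third is the expansion about $p$, with $v$ multiplied by a
smooth cutoff equal to $1$ on $B_{1300}(p)$ and supported in $B_{1400}(p)$.
\end{enumerate}
Apply them in this order and repeat with period $3$. This defines a metric
$g_*$ that is Minkowskian for $|x|\ge2400$ and near integer times. One
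period acts by
\[
\Gamma=\Gamma_3\Gamma_2\Gamma_1,\qquad
\Gamma\Ac(B_{1200})\subset\Ac(B_{2500}).
\]

Over the ball $B_{201}(p)$ only the third pulse differs from the Minkowski
metric, and over $B_{201}(q)$ only the second does. A Minkowskian pulse
acts as $\alpha_{-1}$. Applying Lemma~\ref{lem:pulse}(b) one pulse at a
time, with \eqref{eq:spread} and Example~\ref{ex:contract}, we obtain
\begin{align}
\Gamma^{-1}&=\alpha_2\Xi_p^{-1}
 &&\text{on }\Ac(B_{1200}(p)),&&\text{with image in }\Ac(B_{123}(p));
 \label{eq:source}\\
\Gamma_3\Gamma_2&=\alpha_{-1}\Theta_q
 &&\text{on }\Ac(B_{1200}(q)),&&\text{with image in }\Ac(B_{122}(q));
 \label{eq:collect}\\
\Gamma&=\alpha_{-1}\Theta_q\alpha_{-1}
 &&\text{on }\Ac(B_{200}(q)),&&\text{with image in }\Ac(B_{23}(q)).
 \label{eq:sink}
\end{align}
Similarly, let $\Lambda$ be one of
$\Delta_0,\Delta_1,\Delta_{\sqrt2},\beta$, and let $y$ be its location in
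the first pulse. Causal curves starting in $B_{25}(y)$ stay in $B_{28}(y)$
during that pulse, so
\begin{equation}\label{eq:lane}
\Gamma_1\tau_y=\tau_y\Lambda\ \text{ on }\Ac(B_{25}),\qquad
\Lambda\Ac(B_{25})\subset\Ac(B_{28}).
\end{equation}

\subsection{Homogeneity from periodicity}

Call a state $\omega$ on $\Ac$ \emph{homogeneous on} a ball $B$ if
$\omega(\tau_aA)=\omega(A)$ whenever $A$ and $\tau_aA$ both lie in
$\Ac(B)$. The following is a local version of Mautner's phenomenon
\cite{Mautner}. Arguments of this type were applied to de Sitter space by
Borchers and Buchholz \cite{BB}.

\begin{lem}\label{lem:Mautner}
Let $\omega$ be a normal state on $\Ac$, and $K$ an automorphism with
$K\tau_a=\tau_{a/10}K$ for all $a$. If $K\Ac(B)\subset\Ac(B)$ and
$\omega\circ K=\omega$ on $\Ac(B)$, then $\omega$ is homogeneous on $B$.
\end{lem}

\begin{proof}
Let $A,\tau_aA\in\Ac(B)$. For every $k\ge0$,
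\[
|\omega(\tau_aA)-\omega(A)|
=|\omega(\tau_{a/10^k}K^kA)-\omega(K^kA)|
\le\|\omega\circ\tau_{a/10^k}-\omega\|\,\|A\|.
\]
The right-hand side tends to zero, because a strongly continuous unitary
group acts continuously on density matrices in the trace norm.
\end{proof}

We can now show that invariance under $\Gamma$ forces invariance under the
individual perturbations from which $\Gamma_1$ was built.

\begin{prop}\label{prop:inv}
Let $\omega$ be a normal state on $\Ac$ with $\omega\circ\Gamma=\omega$ on
$\Ac(B_{1200})$. Then
\begin{align}
\omega\circ\alpha_t&=\omega\quad\text{on }\Ac(B_{15})\text{ for }|t|\le8,
 \label{eq:invtime}\\
\omega\circ\beta^{-1}&=\omega\quad\text{on }\Ac(B_7).\label{eq:invtrap}
\end{align}
\end{prop}

\begin{proof}
We begin with the source. As $B_{123}(p)\subset B_{1200}$,
\eqref{eq:source} shows that Lemma~\ref{lem:Mautner} applies with
$K=\alpha_2\Xi_p^{-1}$ and $B=B_{1200}(p)$. In particular, $\omega$ is
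homogeneous on the smaller ball $B_{200}$.

At the sink, \eqref{eq:sink} and the same lemma show that $\omega$ is
homogeneous on $B_{200}(q)$. Let $\omega'=\omega\circ\Gamma_3\Gamma_2$. If
$A$ and $\tau_aA$ lie in $\Ac(B_{200})\subset\Ac(B_{1200}(q))$, then
\eqref{eq:collect} gives
\[
\omega'(\tau_aA)=\omega(\tau_{a/10}\alpha_{-1}\Theta_qA)
=\omega(\alpha_{-1}\Theta_qA)=\omega'(A).
\]
So $\omega'$ is also homogeneous on $B_{200}$.

By hypothesis $\omega'\circ\Gamma_1=\omega$ on $\Ac(B_{200})$. For
$\Lambda$ and $y$ as in \eqref{eq:lane}, and $A\in\Ac(B_{25})$, the two
homogeneity properties therefore give
\begin{equation}\label{eq:compare}
\omega'(\Lambda A)=\omega'(\tau_y\Lambda A)=\omega'(\Gamma_1\tau_yA)
=\omega(\tau_yA)=\omega(A).
\end{equation}

Let $A\in\Ac(B_{15})$ and put $u(t)=\omega(\alpha_tA)$, a continuous
function. Take $|t|\le8$ and $s\in\{1,\sqrt2\}$. Both $\alpha_tA$ and
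$\alpha_{t-s}A$ lie in $\Ac(B_{25})$. Applying \eqref{eq:compare} and
\eqref{eq:delay}, first to $\Delta_0$ and then to $\Delta_s$, we find
\[
u(t-s)=\omega'(\alpha_{t-s-1}A)=u(t).
\]
Hence $u|_{[-8,8]}$ extends to a continuous function on $\RR$ with periods
$1$ and $\sqrt2$. It is therefore constant, which proves
\eqref{eq:invtime}. It also follows that
$\omega'(A)=\omega'(\Delta_0\alpha_1A)=u(1)=\omega(A)$.

Finally, let $X\in\Ac(B_7)$. By \eqref{eq:trap2} we may apply
\eqref{eq:compare} with $\Lambda=\beta$ and $A=\beta^{-1}X$. This gives
$\omega(\beta^{-1}X)=\omega'(X)=\omega(X)$.
\end{proof}

\section{Invariance versus positive energy}\label{sec:energy}

So far the spectrum condition has played no part. It now enters twice. We
use the same symbols for normal states and translations as for their
extensions to the von Neumann algebras. The first step uses an argument of
Borchers \cite{Borchers}.

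\begin{lem}\label{lem:faithful}
A normal state obeying \eqref{eq:invtime} is faithful on $\Rc(B_7)$.
\end{lem}

\begin{proof}
Let $S\ne0$ be the support projection of $\omega$ in $\Rc(B_{15})$, and let
$E\in\Rc(B_7)$ be a projection with $\omega(E)=0$. For $|t|\le8$ we have
$\alpha_tE\in\Rc(B_{15})$ and, by normality, $\omega(\alpha_tE)=0$. Thus
$(\alpha_tE)S=0$, that is,
\[
Ee^{-itH}S=0.
\]
Since $H\ge0$, the left-hand side is the boundary value of a function
analytic in the lower half-plane. It therefore vanishes for all $t$.
Averaging over $t$ replaces $e^{-itH}$ by the projection on
$\ker H=\CC\Omega$, so either $E\Omega=0$ or $S\Omega=0$. As $\Omega$ is
separating, we conclude that $E=0$.
\end{proof}

The second step shows that the trap cannot preserve a faithful normal
state. Iterating $\beta$ drives an observable to arbitrarily high
momentum. On the other hand, \eqref{eq:trap2} will allow us to reproduce
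its effect on the vacuum by uniformly bounded operators commuting with
$\Rc(B_7)$, and this prevents its energy from becoming large. The device
of joining positive and negative frequency functions across an interval of
commutativity is familiar from \cite{BW}.

\begin{prop}\label{prop:trap}
Suppose a normal state $\omega$ is faithful on $\Rc(B_7)$ and obeys
\eqref{eq:invtrap}. Then $\dim\HH=1$.
\end{prop}

\begin{proof}
Put $\Mc=\Rc(B_7)$. As $\Omega$ is cyclic and separating for $\Mc$, the
faithful normal state $\omega|_\Mc$ is induced by a cyclic and separating
vector $\Psi$ \cite[Prop.~2.5.30 and Thm~2.5.31]{BR}. By \eqref{eq:trap2}
and \eqref{eq:invtrap}, the formula
\[
V\pi(X)\Psi=\pi(\beta^{-1}X)\Psi\qquad(X\in\Ac(B_7))
\]
defines an isometry of $\HH$. It obeys $V\Psi=\Psi$ and
$V\pi(X)=\pi(\beta^{-1}X)V$.

Fix a self-adjoint $A\in\Ac(B_1)$ with $\|A\|\le1$, and put
$A_k=\pi(\beta^kA)$ for $k\ge0$. By \eqref{eq:trap1}, $A_k\in\Rc(B_2)$.
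Also $V^kA_k\Psi=A_0\Psi$.

\smallskip\noindent
\emph{Step 1. For each $\varepsilon>0$ there is a bounded sequence
$C_k\in\Mc'$ such that $\|(A_k-C_k)\Omega\|<\varepsilon$ for all $k$.}

Both $\Psi$ and $\Omega$ are cyclic for $\Mc'$. We may therefore choose
$Y,W,Z\in\Mc'$, in this order, so that each of
\[
\|\Omega-Y\Psi\|,\qquad\|Y\|\,\|(A_0-W)\Psi\|,\qquad
\|Y\|\,\|W\|\,\|\Psi-Z\Omega\|
\]
is less than $\varepsilon/3$. The intertwining property of $V$ shows that
$W_k=V^{*k}WV^k$ lies in $\Mc'$. Moreover $\|W_k\|\le\|W\|$ and
$(A_k-W_k)\Psi=V^{*k}(A_0-W)\Psi$. Put $C_k=YW_kZ$. Since $Y$ commutes with
$A_k$,
\[
(A_k-C_k)\Omega
=A_k(\Omega-Y\Psi)+Y(A_k-W_k)\Psi+YW_k(\Psi-Z\Omega),
\]
and the claim follows.

\smallskip\noindent
\emph{Step 2. For every $b\in B_1$,
$\sup_k\|(\tau_{tb}A_k-A_k)\Omega\|\to0$ as $t\to0$.}

The group $t\mapsto\alpha_t\tau_{tb}$ consists of timelike translations,
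so it is implemented by $e^{itH_b}$ with $H_b\ge0$ and $H_b\Omega=0$. For
$|t|<2$ we have $\alpha_t\tau_{tb}A_k\in\Mc$, and this operator commutes
with $C_k^*$. Hence, for these $t$,
\[
G_k(t):=\ip{C_k\Omega}{e^{itH_b}A_k\Omega}
=\ip{A_k\Omega}{e^{-itH_b}C_k^*\Omega}.
\]
The first expression extends analytically to the upper half-plane and the
second to the lower, each continuously up to the real axis and with bound
$c=\sup_k\|C_k\|$. By Morera's theorem $G_k$ is analytic on the complex
disc $|t|<2$. Schwarz's lemma then gives $|G_k(t)-G_k(0)|\le c|t|$. By
Step~1,
\[
\|(e^{itH_b}-1)A_k\Omega\|^2
=2\operatorname{Re}\ip{A_k\Omega}{(1-e^{itH_b})A_k\Omega}
\le4\varepsilon+2c|t|.
\]
As $\varepsilon$ is arbitrary, the left-hand side tends to zero with $t$,
uniformly in $k$. The translation $\tau_{tb}$ is implemented by
$e^{-itH_0}e^{itH_b}$, so the claim follows.

\smallskip\noindent
\emph{Step 3.} Let $b\in B_1$ and $D=\tau_bA-A\in\Ac(B_2)$. By
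\eqref{eq:trap1} and \eqref{eq:Theta},
\[
\pi(\beta^kD)=\tau_{b/10^k}A_k-A_k.
\]
This is a bounded sequence in $\Mc$, and by Step~2 its action on $\Omega$
tends to zero. As $\Omega$ is cyclic for $\Mc'$, the sequence tends to zero
strongly. But $\|\pi(\beta^kD)\Psi\|=\|\pi(D)\Psi\|$ for every $k$,
because $V$ is isometric. Hence $\pi(D)\Psi=0$, and so $\pi(D)=0$.

Thus $A_0$ is invariant under small spatial translations, and hence under
all of them. It can be translated away from any ball, so it commutes with
every $\Rc(B)$, and in particular with $\alpha_tA_0$. Therefore
$\ip{A_0\Omega}{e^{itH}A_0\Omega}$ is even in $t$. Since $H\ge0$, this
forces $A_0\Omega\in\ker H=\CC\Omega$. Finally, $A$ was arbitrary and
$\Omega$ is cyclic for $\Rc(B_1)$, so $\HH=\CC\Omega$.
\end{proof}

Proposition~\ref{prop:inv}, Lemma~\ref{lem:faithful} and
Proposition~\ref{prop:trap} combine to show that one period of $g_*$
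changes every physical state of every nontrivial theory. Put
$B_*=B_{2500}$, and recall that a normal state on $\Ac(B_*)$ extends, by
its density matrix, to a normal state on $\Ac$.

\begin{thm}\label{thm:nofixed}
In a nontrivial theory, no normal state $\nu$ on $\Ac(B_*)$ obeys
$\nu\circ\Gamma=\nu$ on $\Ac(B_{1200})$. \qed
\end{thm}

\section{No preferred states}\label{sec:last}

Only a bounded part of space was used above, so the construction can be
placed in any universe. Call a spacetime $\Mb$ \emph{driven} if its
manifold is $\RR\times\Sigma$, the level sets of $t$ are spacelike Cauchy
surfaces, and $\Sigma$ contains a copy of $B_{3000}$ over which the metric
is $g_*$ at all times.

In a driven spacetime, the flat regions near the times $3k$ still define
embeddings $\jmath_{3k}:\Ac(B_*)\to\Af(\Mb)$. If $\omega$ is locally
normal then each $\omega\circ\jmath_{3k}$ is normal. Moreover,
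\begin{equation}\label{eq:step}
\jmath_{3k+3}\circ\Gamma=\jmath_{3k}\quad\text{on }\Ac(B_{1200}).
\end{equation}
To see this, consider for small $\delta>0$ the region
\[
-\delta<t-3k<3+\delta,\qquad|x|+|t-3k|<2600.
\]
The metric is Minkowskian near its lateral boundary, so the region is
causally convex both in $\Mb$ and in $(\RR^n,g_*)$. Both $\jmath_{3k}$ and
$\jmath_{3k+3}$ factor through its algebra. Equation \eqref{eq:step} holds
in $(\RR^n,g_*)$ by the definition of $\Gamma$. It therefore holds in the
algebra of the region, since morphisms are injective, and hence in $\Mb$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose a complete Riemannian metric on $\Sigma$ containing a Euclidean ball
of radius $3100$, with its standard orientation. In the corresponding
ultrastatic spacetime, replace the metric over this ball by $g_*$. The
speeds of causal curves remain bounded, so the result $\Mb$ is globally
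hyperbolic and driven. The map $\psi(t,x)=(t+3,x)$ is an automorphism, and
$\Af(\psi)\jmath_0=\jmath_3$.

Suppose $\omega$ is locally normal and invariant under $\Af(\psi)$. Then
$\nu=\omega\circ\jmath_0=\omega\circ\jmath_3$ is normal, and
$\nu\circ\Gamma=\nu$ on $\Ac(B_{1200})$ by \eqref{eq:step}. This
contradicts Theorem~\ref{thm:nofixed}. The last assertion follows because
the state that a prescription assigns to $\Mb$ is invariant under
$\Af(\psi)$.
\end{proof}

\begin{cor}\label{cor:natural}
A nontrivial theory has no natural state whose Minkowski component is
locally normal. In particular, the vacuum is not part of any natural state.
\end{cor}

\begin{proof}
Such a natural state would be a prescription, and by naturality it would
be locally normal in every spacetime.
\end{proof}

For theories with a Minkowski vacuum, this removes dynamical locality and
extended locality from the no-go theorem of \cite{Few11,FV}. It also
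allows the supposed natural state to differ from the vacuum.

One might hope to escape Theorem~\ref{thm:main} by declining to define a
state on periodic spacetimes. The next result shows that this does not
rescue any measurable rule. We identify normal states on $\Ac(B_*)$ with
elements of the predual $\Rc(B_*)_*$.

\begin{thm}\label{thm:random}
Let $(X,\mu)$ be a probability space with an invertible
measure-preserving map $S$. Let $(\Mb_\xi)_{\xi\in X}$ be driven spacetimes
such that $(t,x)\mapsto(t+3,x)$ is an isomorphism $\Mb_{S\xi}\to\Mb_\xi$
for every $\xi$. Given a prescription for a nontrivial theory, let $X_0$ be
the set of $\xi$ for which it is defined on $\Mb_\xi$ and yields a locally
normal state. If $X_0$ is measurable, and
$\nu_\xi=\omega_{\Mb_\xi}\circ\jmath_0\in\Rc(B_*)_*$ is a strongly
measurable function of $\xi\in X_0$, then $\mu(X_0)=0$.
\end{thm}

\begin{proof}
By the definition of a prescription, $X_0$ is invariant under $S$ and
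$\nu_{S\xi}=\omega_{\Mb_\xi}\circ\jmath_3$. By \eqref{eq:step},
$\nu_{S\xi}\circ\Gamma=\nu_\xi$ on $\Ac(B_{1200})$. If $\mu(X_0)>0$, the
Bochner integral
\[
\nu=\frac1{\mu(X_0)}\int_{X_0}\nu_\xi\,d\mu(\xi)
\]
is a normal state. As $S$ preserves $\mu$, it obeys $\nu\circ\Gamma=\nu$ on
$\Ac(B_{1200})$, contradicting Theorem~\ref{thm:nofixed}.
\end{proof}

If $\HH$ is separable, Pettis' theorem reduces strong measurability to
measurability of the expectation values $\nu_\xi(A)$.

\begin{example}
Take the periodic metric $g$ from the proof of Theorem~\ref{thm:main}, and
a nonzero real smooth function $\sigma$ with compact support in
$(0,3)\times(\Sigma\setminus\overline{B}_{3000})$. Let $X=[0,1]^\ZZ$, with
product Lebesgue measure and $(S\xi)_k=\xi_{k+1}$, and give $\Mb_\xi$ the
metric
\[
\exp\Big(\sum_{k\in\ZZ}\xi_k\,\sigma(t-3k,\cdot)\Big)\,g.
\]
Theorem~\ref{thm:random} applies. For almost every $\xi$, no nonzero power
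of $\psi$ is an isometry of $\Mb_\xi$, yet every measurable prescription
fails there almost surely.
\end{example}

Another retreat is to ask for a small family of states instead of a single
one; the question of how small a state space can be is raised in
\cite{Few15}. This too is blocked, because every physical state eventually
leaves every compact set.

\begin{thm}\label{thm:escape}
Let $\omega$ be a locally normal state of a nontrivial theory on a driven
spacetime, and put $\nu_k=\omega\circ\jmath_{3k}$. The averages
$\bar\nu_m=\frac1m\sum_{k=0}^{m-1}\nu_k$ have no weak cluster point in
$\Rc(B_*)_*$ as $m\to\infty$. In particular, $\{\nu_k:k\ge0\}$ is not
relatively weakly compact.
\end{thm}

\begin{proof}
By \eqref{eq:step}, $\nu_{k+1}\circ\Gamma=\nu_k$ on $\Ac(B_{1200})$, so
$\|\bar\nu_m\circ\Gamma-\bar\nu_m\|\le2/m$ there. A cluster point would
contradict Theorem~\ref{thm:nofixed}. The convex hull of a relatively
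weakly compact set is again relatively weakly compact, which gives the
last assertion.
\end{proof}

A covariant rule that assigns a nonempty \emph{set} of locally normal
states to the spacetime of Theorem~\ref{thm:main} assigns a
$\psi$-invariant set. Its restriction to $\jmath_0\Ac(B_*)$ contains a
whole sequence $\nu_k$, so cannot be compact, even weakly.

The theorem also has a thermodynamic reading. Suppose that the density
matrices with $\operatorname{Tr}\varrho H\le E$ restrict to a precompact
subset of $\Rc(B_*)_*$ for each $E$. This is a phase space condition of the
kind studied in \cite{BP}. Let $E_k\in[0,\infty]$ be the infimum of
$\operatorname{Tr}\varrho H$ over the density matrices inducing $\nu_k$.
Then $\frac1m\sum_{k<m}E_k\to\infty$, for otherwise a subsequence of the
$\bar\nu_m$ would converge. The metric $g_*$ thus heats every such theory
without bound, whatever the initial state.

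\section{Example: the Klein--Gordon field}

Let $n=4$, and let $\Af(\Mb)$ be the Weyl algebra of the massive
Klein--Gordon equation. This is a locally covariant theory obeying the
time-slice axiom \cite{BFV}, and its Fock vacuum has all the properties
listed in Section~\ref{sec:setting}. Quasi-free Hadamard states exist on
every spacetime \cite{FNW}, and they are locally normal by Verch's theorem
on local quasi-equivalence \cite{Verch}. There are thus many physical
states on the spacetime of Theorem~\ref{thm:main}. None is invariant, and
by Theorem~\ref{thm:random} no measurable rule can choose one on the
aperiodic spacetimes $\Mb_\xi$.

The example also shows that local normality cannot be dropped. The tracial
state, which vanishes on every Weyl operator other than the identity, is
preserved by all morphisms and is therefore natural. By
Corollary~\ref{cor:natural} it is singular. More generally, in any theory,
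a weak-$*$ cluster point of the averages of a state over powers of
$\Af(\psi)$ is invariant. Invariant states always exist; what fails is the
compatibility of invariance with a vacuum-like structure at short
distances.

Some condition on the class of spacetimes is needed as well. If the
periodic driving is switched on at a finite time, with Minkowski space to
its past, the incoming vacuum is a perfectly good state.
Theorem~\ref{thm:escape} shows what goes wrong as the switching time
recedes by whole periods: the restrictions of these states to a fixed flat
region have no normal limit.

\section{Summary and outlook}

We have shown that no nontrivial locally covariant quantum field theory
with a standard Minkowski vacuum admits a covariant choice of physical
state in all spacetimes. The earlier model-independent obstruction required
the choice to be local. Here it may depend on the entire geometry and on
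the theory, and it may even be a compact set of states. If it is
measurable, it cannot be rescued by excluding periodic spacetimes. The
obstruction is an explicit metric, the same for all theories, which may be
placed in any spatial topology and made arbitrarily weakly curved.

Two limitations should be stated. First, the symmetry that we use is
discrete. We have not shown that there is a Killing flow with no invariant
state in any theory, nor that the Kay--Wald theorem for Kerr or
Schwarzschild--de Sitter spacetime extends to interacting fields. Second,
we have imposed neither Einstein's equations nor an energy condition on the
background. It would be interesting to know whether a source and a sink can
be arranged under such constraints.

Preferred states remain useful on restricted classes of spacetimes, such as
those that are static or have a specified asymptotic past. Our results show
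that some such restriction, or some input beyond the geometry, is
unavoidable. Whatever it means for a theory to describe the same physics in
all spacetimes, that physics does not include a choice of state.

\end{document}
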